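\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\vn}{\boldsymbol{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\begin{document}

\begin{center}
{\Large\bf Penalising recurrent L\'evy paths at deterministic times}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
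\end{center}

\begin{abstract}
The local time and Feynman--Kac penalisation theorems of Yano, Yano and Yor
are extended to every recurrent real L\'evy process which is not compound Poisson
and for which points are regular. Time is deterministic, and no symmetry,
regular variation or transition density is assumed. The weight may be any
non-negative integrable function of the local time, or any Feynman--Kac
killing functional whose limit is non-trivial under the universal
$\sigma$-finite measure. As a special case we solve the problem of conditioning
such a process to avoid zero up to a deterministic time.
\end{abstract}

\section{Introduction}

The penalisation problems of Roynette, Vallois and Yor \cite{RVY1,RVY2}
concern the long time limit of Wiener measure after it has been multiplied by a
weight and normalised. Najnudel, Roynette and Yor \cite{NRY} expressed many of
these limits through a single $\sigma$-finite measure. Yano, Yano and Yor \cite{YYY}
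did the same for the symmetric stable process of index $1<\alpha\le2$, with the weights
\begin{equation}\label{eq:weights}
f(L_t)\qquad\text{and}\qquad \cE^V_t=\exp\Big\{-\int L^y_t\,V(\d y)\Big\}.
\end{equation}
Here $L^y$ is the local time at $y$, $L=L^0$, the function $f\ge0$ is integrable,
and $0<\int(1+|y|^{\alpha-1})V(\d y)<\infty$.
Our aim is to remove the stability, the symmetry and the moment condition on $V$.

Let $(X_t,\cF_t,P_x)$ be a real L\'evy process on the space of c\`adl\`ag paths,
with $P_0[\e^{i\lambda X_t}]=\e^{-t\Psi(\lambda)}$, and let $T_y=\inf\{t>0:X_t=y\}$.
Our only standing hypothesis is
\begin{quote}
{\bf (H)} $X$ is recurrent, it is not a compound Poisson process, and $P_0(T_0=0)=1$.
\end{quote}
Let $\vn$ be It\^o's measure of excursions from $0$, let $R$ be their lifetime, and put
\[
r(t)=\vn(R>t).
\]
We shall construct a harmonic function $h$ of the process killed at $T_0$, with
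$h$-path process $(P^h_x)$. The universal measure is then given by
\begin{equation}\label{eq:sP}
\sP_x[F]=h(x)P^h_x[F]
+(P_x\otimes\tilde P^h_0)\Big[\int_0^\infty F(X^{(u)}\bullet\tilde X)\,\d L_u\Big],
\end{equation}
where $X^{(u)}\bullet\tilde X$ follows $X$ up to time $u$ and the independent path
$\tilde X$ afterwards. This form of it is taken from \cite{TY}; it agrees with the
measure of \cite{YYY} (Remark \ref{rem:shift}).
By convergence {\em along $(\cF_s)$} we mean convergence in total variation on each
$\cF_s$, which implies the convergence considered in \cite{YYY}.

\begin{quote}
{\bf Question.} Let $\Gamma$ be one of the weights \eqref{eq:weights}, with $V$
locally finite, and suppose only that $0<\sP_x[\Gamma_\infty]<\infty$.\\
{\bf (Q1)} Is it true that
\begin{equation}\label{eq:Q1}
\frac{\Gamma_t\cdot P_x}{P_x[\Gamma_t]}\ \stackrel{t\to\infty}{\longrightarrow}\
\frac{\Gamma_\infty\cdot\sP_x}{\sP_x[\Gamma_\infty]}\qquad\text{along $(\cF_s)$?}
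\end{equation}
{\bf (Q2)} Is it true that $P_x[\Gamma_t]\sim\sP_x[\Gamma_\infty]\,r(t)$?
\end{quote}

For general L\'evy processes, earlier work either replaces $t$ by a random clock or
assumes regular variation. Pant\'{\i} \cite{Pan} conditioned the process to avoid zero
up to an exponential time. Under the condition $\int|q+\Psi(\lambda)|^{-1}\d\lambda<\infty$,
which implies (H) for recurrent processes, Takeda and Yano \cite{TY} treated
$f(L_t)$ with several random clocks, and Iba and Yano \cite{IY} and Iba \cite{Iba1}
treated finitely supported $V$. The closest result is that of Iba \cite{Iba2}. Under the
same condition he treats compactly supported $V$ with the exponential clock, and
passes to deterministic times when the resolvent density at the origin is regularly
varying with index in $(-1,0)$ \cite[Theorem B.1]{Iba2}.
For $f=1_{\{0\}}$, (Q1) asks for the limit of $P_x(\,\cdot\mid T_0>t)$, which Takeda
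\cite[Section 1.1]{Tak} records as an open problem. Asymptotics of $P_x(T_0>t)$ under
regular variation are given in \cite{GLM}. For random walks, a general ratio limit theorem
for this probability is due to Kesten and Spitzer \cite{KS}; see also \cite{Spi,Orn,PS}.

Our answers are as follows.
\begin{itemize}
\item (Q1) always has a positive answer (Theorems \ref{thm:LT} and \ref{thm:FK}).
If $\sP_x[\cE^V_\infty]=0$, the left side of \eqref{eq:Q1} may have no limit
(Example \ref{ex:BM}).
\item (Q2) has a positive answer for $f(L_t)$. For $\cE^V_t$ it has a positive answer if
$X$ is symmetric, if $X$ has finite variance, or if $\int\{h(y)+h(-y)\}V(\d y)<\infty$.
In general $P_x[\cE^V_t]/r(t)$ stays between two positive constants but need not
converge (Example \ref{ex:SN}).
\item For symmetric processes and for processes of finite variance, an integral test
decides whether $\sP_x[\cE^V_\infty]>0$ (Theorem \ref{thm:test}). In particular,
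for $1<\alpha<2$ the moment condition of \cite{YYY} is necessary for this.
\end{itemize}

Our strategy starts, as in \cite{YYY}, from the last exit decomposition at the origin.
Three facts take the place of scaling. First, the inverse local time of any
process satisfying (H) has index at most $1/2$ at every scale. Second, the density of
$L_t$ is at most an absolute constant times $r(t)$; this is what allows an arbitrary
integrable $f$. Third, a space-time Liouville theorem identifies all subsequential
Feynman--Kac limits up to a constant factor, which cancels in \eqref{eq:Q1}.

Section \ref{sec:prel} collects known facts. Sections \ref{sec:life} and \ref{sec:dens}
deal with $r(t)$ and with the density of $L_t$, and Section \ref{sec:conv} contains two
convergence lemmas. Section \ref{sec:h} constructs $h$ and proves the Liouville theorem.
The two kinds of penalisation are treated in Sections \ref{sec:LT} and \ref{sec:FK}.

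\section{Preliminaries about recurrent L\'evy processes}\label{sec:prel}

The following consequences of (H) are standard; see \cite[Chapters II, IV, V]{Ber}
and \cite{Sato}.

\medskip\noindent{\bf 1).}
For $q>0$, the function $\Re\frac1{q+\Psi}$ is integrable, and the $q$-resolvent has a
bounded continuous density $u_q(y-x)$, with
\begin{equation}\label{eq:fourier}
u_q(y)+u_q(-y)=\frac1\pi\int_\bR\cos(\lambda y)\,\Re\frac1{q+\Psi(\lambda)}\,\d\lambda.
\end{equation}
Every point is hit almost surely. The law $\mu_y$ of $T_y$ under $P_0$ has a Laplace
transform which satisfies
\begin{equation}\label{eq:super}
\hat\mu_y(q)=u_q(y)/u_q(0),\qquad \hat\mu_{y+z}(q)\ge\hat\mu_y(q)\hat\mu_z(q).
\end{equation}
In particular $T_y\to0$ in $P_0$-probability as $y\to0$. We write $P^0_x$ for the law of
the process killed at $T_0$. All functions vanish at the cemetery.

\medskip\noindent{\bf 2).}
Put $\sigma^2=P_0[X_1^2]\in(0,\infty]$. If $\sigma^2<\infty$, then $X$ is centred and
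$\Psi(\lambda)\sim\sigma^2\lambda^2/2$ as $\lambda\to0$. Otherwise
$\Re\Psi(\lambda)/\lambda^2\to\infty$. The law of $X_t$, $t>0$, has no atoms, and by the
Kolmogorov--Rogozin inequality
\begin{equation}\label{eq:conc}
\lim_{t\to\infty}\sup_yP_0(|X_t-y|\le K)=0\qquad\text{for every }K.
\end{equation}

\medskip\noindent{\bf 3).}
We take jointly measurable local times with
$P_x[\int_0^\infty\e^{-qt}\d L^y_t]=u_q(y-x)$. For a locally finite measure $V$, the process
$A_t=\int L^y_t\,V(\d y)$ is a finite continuous additive functional.
Under $P_0$, the inverse local time $\tau_l=\inf\{t:L_t>l\}$ is a subordinator without
drift or killing. Its L\'evy measure $\nu=\vn(R\in\cdot)$ is infinite, and its
Laplace exponent is
\[
\Phi(q)=\frac1{u_q(0)}=q\int_0^\infty\e^{-qt}r(t)\,\d t.
\]
We set $r(t)=0$ for $t\le0$, and
\[
W(t)=\vn[R\wedge t]=\int_0^tr(s)\,\d s,\qquad b(y)=P_0[L_{T_y}].
\]
For $y\ne0$ the variable $L_{T_y}$ is exponential. Hence $0<b(y)<\infty$, and
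$b(y)\to0=b(0)$ as $y\to0$.

\medskip\noindent{\bf 4).}
The measure $\vn$ is Markovian with the transitions of $(P^0_x)$.
The compensation formula gives the last exit decomposition
\begin{equation}\label{eq:LED}
P_x[Z_t;T_0\le t]=(P_x\otimes\tilde\vn)
\Big[\int_0^tZ_t(X^{(u)}\bullet\tilde X)1_{\{\tilde R>t-u\}}\,\d L_u\Big]
\end{equation}
for $\cF_t$-measurable $Z_t\ge0$. In particular, if $g_t=\sup\{s\le t:X_s=0\}$ and
$\Gamma\ge0$ is predictable, then
\begin{equation}\label{eq:LED2}
P_x[\Gamma_{g_t};T_0\le t]=P_x\Big[\int_0^t\Gamma_u\,r(t-u)\,\d L_u\Big]
=\int_0^\infty P_x[\Gamma_{\tau_l}r(t-\tau_l)]\,\d l.
\end{equation}
Together with \eqref{eq:super}, the compensation formula also gives
(compare \cite[Section 3]{YYY})
\begin{equation}\label{eq:entr}
\vn(X_t\in\d y)\,\d t=\mu_y(\d t)\,\d y,\qquad \vn[\d L^y_t]=\mu_y(\d t)\quad(y\ne0).
\end{equation}

\section{The lifetime under It\^o's measure}\label{sec:life}

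\begin{Thm}\label{thm:life}
The following statements hold:\\
{\rm(i)} $q\Phi'(q)\le\Phi(q)/2$; that is, $\Phi(q)/\sqrt q$ is non-increasing;\\
{\rm(ii)} $r(s)\le11\sqrt{t/s}\;r(t)$ for $0<s\le t$, and hence $W(t)\le22\,t\,r(t)$;\\
{\rm(iii)} $r(t+s)/r(t)\to1$ as $t\to\infty$, for every $s\in\bR$.
\end{Thm}

\begin{proof}
(i) By the Markov property of $\vn$ and \eqref{eq:entr},
\begin{equation}\label{eq:Phi'}
\Phi'(q)=\vn[R\e^{-qR}]=\vn\Big[\int_0^R\e^{-qt}P_{X_t}[\e^{-qT_0}]\,\d t\Big]
=\int\hat\mu_y(q)\hat\mu_{-y}(q)\,\d y.
\end{equation}
By \eqref{eq:super} we have
$2\hat\mu_y\hat\mu_{-y}\le\hat\mu_y^2+\hat\mu_{-y}^2\le\hat\mu_{2y}+\hat\mu_{-2y}$.
Integrating in $y$, we get $\Phi'(q)\le\frac12\int\hat\mu_y(q)\,\d y=\Phi(q)/(2q)$.

(ii) The inequality $\tanh(v/2)\le v/2$ reads $1-(1+v)\e^{-v}\le\frac v2(1-\e^{-v})$.
Using it for $s\le t$, we obtain from (i)
\[
\tfrac12\Phi(q)\le\Phi(q)-q\Phi'(q)=\int\{1-(1+qs)\e^{-qs}\}\,\nu(\d s)
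\le\tfrac{qt}2\Phi(q)+r(t).
\]
Thus $\Phi(\frac1{2t})\le4r(t)$. In the other direction,
\begin{equation}\label{eq:rPhi}
(1-\e^{-qs})\,r(s)\le\Phi(q).
\end{equation}
Hence $(1-\e^{-1/2})r(s)\le\Phi(\frac1{2s})\le\sqrt{t/s}\,\Phi(\frac1{2t})\le4\sqrt{t/s}\,r(t)$,
and $4/(1-\e^{-1/2})<11$.

(iii) Put $\delta(t)=\sup\{\mu_y([s,s+1]):y\in\bR,\ s\ge t/2\}$. By the strong Markov property,
\[
\mu_y([s,s+1])\,P_0\Big(\sup_{u\le1}|X_u|\le K\Big)\le P_0(|X_{s+1}-y|\le K),
\]
so that $\delta(t)\to0$ by \eqref{eq:conc}. Now \eqref{eq:Phi'} says that
$s\,\nu(\d s)=\int(\mu_y*\mu_{-y})(\d s)\,\d y$. If a sum of two non-negative terms lies
in $(t,t+1]$, then one exceeds $t/2$ and the other is at most $t+1$. Therefore
\[
t\,\nu((t,t+1])\le2\delta(t)\int\mu_y([0,t+1])\,\d y=2\delta(t)W(t+1)
\le44\,\delta(t)(t+1)\,r(t).\qedhere
\]
\end{proof}

For $z\ne0$, let $S_z$ be the first zero of $X$ after $T_z$. Under $P_0$ its law is
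$\mu_z*\mu_{-z}$. Since $S_z>t$ if and only if $g_t\le T_z$, formula \eqref{eq:LED2} gives
\begin{equation}\label{eq:Sz}
P_0(S_z>t)=(U_z*r)(t)\quad(t>0),\qquad\text{where }U_z(\d u)=P_0[1_{\{u\le T_z\}}\d L_u].
\end{equation}
The total mass of $U_z$ is $b(z)$.

\begin{Lem}\label{lem:commute}
For $z\ne0$ and $t>0$,
\begin{gather}
P_z(T_0>t)\le P_0(S_z>t)\le22\,b(z)\,r(t),\label{eq:dom}\\
(\mu_z*r)(t)\le44\,r(t/2).\label{eq:mur}
\end{gather}
\end{Lem}

\begin{proof}
The time $S_z$ is the sum of the lifetimes of the excursions begun by time $T_z$.
The compensation formula gives $P_0[S_z\wedge t]\le b(z)W(t)$, and \eqref{eq:dom} follows.
Let $\gamma$ be the starting time of the first excursion which hits $z$.
By the same formula, $\gamma$ has law $U_z/b(z)$ and is independent of $T_z-\gamma$.
Since $T_z-\gamma\le S_z$, the law $\eta$ of $T_z-\gamma$ satisfies
$\eta((t/2,\infty))\le P_0(S_z>t/2)$. Hence
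\[
(\mu_z*r)(t)=\frac1{b(z)}\int_{[0,t)}P_0(S_z>t-v)\,\eta(\d v)
\le\frac{2P_0(S_z>t/2)}{b(z)}\le44\,r(t/2).\qedhere
\]
\end{proof}

\section{The density of the local time}\label{sec:dens}

For $l>0$ put $\rho_t(x,l)=P_x[r(t-\tau_l)]$. By \eqref{eq:LED2}, for Borel $f\ge0$,
\begin{equation}\label{eq:lawL}
P_x[f(L_t)]=f(0)P_x(T_0>t)+\int_0^\infty f(l)\rho_t(x,l)\,\d l.
\end{equation}

\begin{Thm}\label{thm:dens}
There is an absolute constant $C$ such that $\rho_t(x,l)\le C\,r(t)$ for all $x\in\bR$
and $t,l>0$. Moreover, $\rho_t(0,l)/r(t)\to1$ as $t\to\infty$ for each $l>0$.
\end{Thm}

The difficulty is that $r(0+)=\infty$, while no smoothness of the law of $\tau_l$ is
available. We overcome it by reading the numbers of jumps of $\tau$ at widely separated
scales as the digits of a number.

\begin{Lem}\label{lem:digits}
There is an absolute constant $C_0$ such that $l\rho_t(0,l)\le C_0$ for all $t,l>0$.
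\end{Lem}

\begin{proof}
Fix $t$ and $l$, and put $a(u)=\inf\{s>0:l\,r(s)\le u\}\in(0,\infty)$ for $u>0$.
For $s>0$ we have $s<a(u)$ if and only if $l\,r(s)>u$. So $\tau_l$ is distributed as the
sum of the values of $a$ at the points of a unit Poisson process on $(0,\infty)$.
If $v\ge u$ and $0<s<a(v)$, Theorem \ref{thm:life}(ii) gives
$v<l\,r(s)\le11u\sqrt{a(u)/s}$. Thus $a(v)\le(11u/v)^2a(u)$.
Take $B=2000$, $M=2B$ and $a_j=a(2B^j)$. As $M(22/B)^2\le1/2$, we have
\begin{equation}\label{eq:scales}
a_{j+1}\le a(B^{j+1})\le\frac{a_j}{2M}.
\end{equation}

Fix $J\ge1$. Separating the Poisson points in the disjoint intervals $[B^j,2B^j]$, write
\[
\tau_l=\tau'+\sum_{j=1}^J\sum_{i=1}^{N_j}\xi_{j,i}.
\]
Here all variables are independent, $N_j$ is Poisson with mean $B^j$, and
$a_j\le\xi_{j,i}\le a(B^j)$. Let $N_j=MQ_j+D_j$ with integers $Q_j\ge0$ and $0\le D_j<M$.
Fix $\tau'$, all the $\xi_{j,i}$ and all the $Q_j$. If two strings $(D_1,\dots,D_J)$ first
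differ at the index $j$, then by \eqref{eq:scales} the two values of $\tau_l$ differ by at least
\[
a_j-\sum_{i>j}Ma(B^i)\ge a_j-\frac12\sum_{i\ge j}a_i\ge\frac{a_j}3>a(B^{J+1}).
\]
So at most one string gives $0<t-\tau_l<a(B^{J+1})$. It follows that
\[
P_0\big(l\,r(t-\tau_l)>B^{J+1}\big)\le\prod_{j=1}^J\sum_{k\ge0}\max_{0\le d<M}P(N_j=Mk+d).
\]
On each block of $M$ integers the maximum is at most the average plus the oscillation.
The law of $N_j$ is unimodal and its atoms are at most $B^{-j/2}$, so the oscillations add up
to at most $2B^{-j/2}$. The product is therefore bounded by
\[
\prod_{j=1}^J\Big(\frac1M+2B^{-j/2}\Big)\le C_1M^{-J},
\qquad C_1=\prod_{j\ge1}(1+2MB^{-j/2})<\infty.
\]
Consequently $P_0[l\,r(t-\tau_l)]\le B^2+\sum_{J\ge1}B^{J+2}C_1(2B)^{-J}=B^2(1+C_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dens}]
Write $t=(t-\tau_l)+\tau_l$ and apply the Mecke formula to the jumps of $\tau$. This gives
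\begin{equation}\label{eq:mecke}
t\rho_t(0,l)=P_0[(t-\tau_l)\,r(t-\tau_l)]+\int_{(0,t)}l\rho_{t-s}(0,l)\,s\,\nu(\d s).
\end{equation}
Since $s\,r(s)\le W(t)$ for $s\le t$, the first term is at most $W(t)$.
By Lemma \ref{lem:digits} the second is at most $C_0W(t)$. Hence
$\rho_t(0,l)\le22(1+C_0)r(t)$. The bound for $x\ne0$ follows from \eqref{eq:mur},
Theorem \ref{thm:life}(ii) and
\begin{equation}\label{eq:rhox}
\rho_t(x,l)=\int_{[0,t]}\rho_{t-u}(0,l)\,\mu_{-x}(\d u).
\end{equation}

Now divide \eqref{eq:mecke} by $t\,r(t)$. The first term tends to $1$ by
Theorem \ref{thm:life}(iii) and bounded convergence. Splitting the integral at $s=t-K$,
we bound the second by
\[
22\,C\,l\,r(K)+C_0\frac{r(t-K)-r(t)}{r(t)}.
\]
Let $t\to\infty$ and then $K\to\infty$.
\end{proof}

\section{Two convergence lemmas}\label{sec:conv}

We write $|U|$ for the total mass of a measure $U$.

\begin{Lem}\label{lem:U}
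Let $\Gamma_u=\cE^V_u$ with $V\ne0$ locally finite, or $\Gamma_u=1_{\{u\le T_z\}}$ with
$z\ne0$. Put $U(\d u)=P_0[\Gamma_u\,\d L_u]$. Then $0<|U|<\infty$, and
$r(t-\cdot)/r(t)\to1$ in $L^1(U)$ as $t\to\infty$.
\end{Lem}

\begin{proof}
By the strong Markov property, $P_0[\Gamma_{\tau_l}]=\vartheta^l$ with $0<\vartheta<1$.
(In the first case $\vartheta<1$ because $P_0[A_{\tau_1}]=V(\bR)>0$ by \eqref{eq:entr}.)
So $|U|=\int_0^\infty\vartheta^l\d l\in(0,\infty)$. The $L^1(U)$-distance in question equals
\[
\int_0^\infty P_0\Big[\Gamma_{\tau_l}\Big|\frac{r(t-\tau_l)}{r(t)}-1\Big|\Big]\d l.
\]
By Theorems \ref{thm:life}(iii) and \ref{thm:dens} and Scheff\'e's lemma, the integrand
is bounded and tends to $0$ for each $l$. It remains to control large $l$ uniformly in $t$.
For an integer $j\ge1$, formula \eqref{eq:LED2} gives
\begin{align*}
\int_j^{j+1}P_0[\Gamma_{\tau_l}r(t-\tau_l)]\,\d l
&=P_0[\Gamma_{g_t};\,j<L_t<j+1]\le P_0[\Gamma_{\tau_j};\,\tau_{j+1}>t]\\
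&\le\frac1t\sum_{i=0}^jP_0\big[\Gamma_{\tau_j}\{(\tau_{i+1}-\tau_i)\wedge t\}\big].
\end{align*}
Now $\Gamma_{\tau_j}$ is a product of $j$ independent factors in $[0,1]$ with mean
$\vartheta$, and at most one of them involves the interval $[\tau_i,\tau_{i+1}]$.
Since $P_0[\tau_1\wedge t]\le W(t)$, the last expression is at most
$22(j+1)\vartheta^{j-1}r(t)$, which is summable in $j$.
\end{proof}

Call a finite measure $\mu$ on $[0,\infty)$ {\em admissible} if
$\mu((t,\infty))=O(r(t))$ and $\mu((t,t+1])=o(r(t))$ as $t\to\infty$.
By \eqref{eq:Sz} and Lemma \ref{lem:U},
\begin{equation}\label{eq:Sasym}
P_0(S_z>t)\sim b(z)\,r(t),\qquad z\ne0.
\end{equation}
Since $\mu_z((t,t+1])\,\mu_{-z}([0,K])\le P_0(t<S_z\le t+1+K)$, every $\mu_z$ is
admissible. So is every measure dominated by some $\mu_z$.

\begin{Lem}\label{lem:conv}
Let $\mu$ be admissible, and let $F\ge0$ be a bounded Borel function on $[0,\infty)$
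with $F(t)=O(r(t))$. Suppose that $t_n\to\infty$ and $F(t_n-u)/r(t_n)\to c$ for every
$u\ge0$. Then
\[
\frac1{r(t_n)}\int_{[0,t_n]}F(t_n-u)\,\mu(\d u)\to c\,|\mu|.
\]
In particular, if $\mu$ and $\mu'$ are admissible probability measures, then
\begin{equation}\label{eq:sum}
(\mu*\mu')((t,\infty))=\mu((t,\infty))+\mu'((t,\infty))+o(r(t)).
\end{equation}
\end{Lem}

\begin{proof}
Since $r(t/2)=O(r(t))$, dominated convergence applies on $[0,t_n/2]$ and gives the limit
$c|\mu|$. The integral over $(t_n/2,t_n-K]$ is at most a constant times $r(K)r(t_n)$,
and that over $(t_n-K,t_n]$ is $o(r(t_n))$. Let $n\to\infty$ and then $K\to\infty$.
For \eqref{eq:sum}, take $F(t)=\mu'((t,\infty))$ and argue along subsequences on which
$F(t_n)/r(t_n)$ converges.
\end{proof}

\section{Meander and $h$-path process}\label{sec:h}

\subsection{The ratio limit theorem}

Put $h_q(x)=u_q(0)-u_q(-x)$.

\begin{Thm}\label{thm:ratio}
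For every $x\in\bR$ the limits
\begin{equation}\label{eq:h}
h(x)=\lim_{t\to\infty}\frac{P_x(T_0>t)}{r(t)}=\lim_{q\to0+}h_q(x)
\end{equation}
exist, are finite and coincide. They satisfy
\begin{equation}\label{eq:green}
h(y)+h(z)-h(y+z)=P_{y+z}[L_{T_z}].
\end{equation}
The function $h$ is continuous and subadditive, $h(y)+h(-y)=b(y)$,
$h(y)\ge|y|/\sigma^2$, and $h(y)/|y|\to1/\sigma^2$ as $|y|\to\infty$. Finally,
\begin{equation}\label{eq:harm}
P^0_x[h(X_t)]=h(x),\qquad\vn[h(X_t)]=1,\qquad t>0.
\end{equation}
\end{Thm}

When $\int|q+\Psi|^{-1}\d\lambda<\infty$, the second limit in \eqref{eq:h} and the
properties of $h$ are known from \cite{TY}. The idea of determining a potential kernel
first up to an additive function, and then by its growth, goes back to Spitzer \cite{Spi}.

\begin{proof}
Put $H_t(x)=P_x(T_0>t)/r(t)$. By \eqref{eq:dom}, $H_t\le22\,b$.

{\em Step 1.} Let $z\ne0$ and $x=y+z$. Under $P_x$ the law of $S_z$ is $\mu_{-y}*\mu_{-z}$.
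On the other hand, with $F(s)=P_0(S_z>s)$,
\[
P_x(S_z>t)=P_x(T_0>t)+P_x[F(t-T_0);\,T_0\le t,\ T_0<T_z].
\]
By \eqref{eq:Sasym}, Lemma \ref{lem:conv} and \eqref{eq:sum},
\begin{equation}\label{eq:cocycle}
H_t(y)+H_t(z)-H_t(y+z)\to P_x(T_0<T_z)\,b(z)=P_{y+z}[L_{T_z}].
\end{equation}
This is trivially true for $z=0$ too. In particular $H_t(y)+H_t(-y)\to b(y)$, and
$jH_t(y)-H_t(jy)$ converges for each positive integer $j$.

By \eqref{eq:super}, $h_q(x)$ is the average of $H_t(x)$ under the probability measure
$\Phi(q)^{-1}q\e^{-qt}r(t)\,\d t$. These measures escape to infinity as $q\to0$, because
$q/\Phi(q)\to0$. So the limits just obtained hold also for $h_q$.

{\em Step 2.} Let $\delta>0$. Since $1/(1+\Psi)$ is the Fourier transform of a probability
density, $|\Psi|$ is bounded away from $0$ on $\{|\lambda|>\delta\}$. There, for $q\le1$,
\[
\Re\frac1{q+\Psi}\le\frac{1+\Re\Psi}{|\Psi|^2}
=\frac{|1+\Psi|^2}{|\Psi|^2}\Re\frac1{1+\Psi},
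\]
and the right side is integrable. Letting $q\to0$ in $h_q(y)+h_q(-y)$, we obtain from
\eqref{eq:fourier}
\[
b(y)\le C_\delta+\frac1\pi\int_{-\delta}^\delta\frac{1-\cos\lambda y}{|\Psi(\lambda)|}\,\d\lambda.
\]
Recall that $\int_\bR(1-\cos\lambda y)\lambda^{-2}\d\lambda=\pi|y|$ and
$|1-\e^{-t\Psi}|\le t|\Psi|$. As $\delta$ is arbitrary, it follows that
\begin{equation}\label{eq:b}
\limsup_{|y|\to\infty}\frac{b(y)}{|y|}\le\frac2{\sigma^2},\qquad P_x[b(X_t)]\le C_x(1+t).
\end{equation}
By \eqref{eq:entr},
$\int_0^\infty\e^{-t}\vn[b(X_t)]\d t=\Phi(1)\int_0^\infty\e^{-t}P_0[b(X_t)]\d t<\infty$.
We may therefore fix $t_*>0$ such that
\begin{equation}\label{eq:tstar}
\vn[b(X_{t_*})]<\infty.
\end{equation}

{\em Step 3: the case $\sigma^2=\infty$.} Put
$\omega(y)=\limsup_tH_t(y)-\liminf_tH_t(y)$. By Step 1,
$\omega(y)=\omega(jy)/j\le b(jy)/j$, and this tends to $0$ as $j\to\infty$ by \eqref{eq:b}.
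This proves \eqref{eq:h}.

{\em Step 4: the case $\sigma^2<\infty$.} By Theorem \ref{thm:life}(i), $\sqrt q\,u_q(0)$
has a finite limit as $q\to0$. Substituting $\lambda=\sqrt q\,\xi$ in \eqref{eq:fourier}
and using Fatou's lemma, we see that this limit is at least $1/(\sigma\sqrt2)$.
Let $y\ne0$ and $j=\lceil q^{-1/2}\rceil$. The time $T_{jy}$ is not smaller than the first
passage time at the level $y/\sqrt q$. Hence \eqref{eq:super} and Donsker's theorem give
\[
\limsup_{q\to0}\hat\mu_y(q)^j\le\limsup_{q\to0}\hat\mu_{jy}(q)\le\e^{-\sqrt2|y|/\sigma}.
\]
Thus $\liminf(1-\hat\mu_y(q))/\sqrt q\ge\sqrt2|y|/\sigma$. Since
$h_q(-y)=u_q(0)(1-\hat\mu_y(q))$ and $h_q(y)+h_q(-y)\to b(y)$, we get
\[
\frac{|y|}{\sigma^2}\le\liminf_{q\to0}h_q(y)\le\limsup_{q\to0}h_q(y)\le b(y)-\frac{|y|}{\sigma^2}.
\]
By \eqref{eq:b} the outer terms differ by $o(|y|)$. The argument of Step 3 now shows that
$h_q(y)$ converges. Karamata's theorem and the monotone density theorem
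\cite[Section 1.7]{BGT}, applied to $r(t)$ and to $P_x(T_0>t)$, yield \eqref{eq:h} and
\begin{equation}\label{eq:sqrt}
\lim_{t\to\infty}\sqrt t\,r(t)\in(0,\infty).
\end{equation}

{\em Step 5.} Formula \eqref{eq:green} is the limit of \eqref{eq:cocycle}. It gives
subadditivity, whence $|h(x+y)-h(x)|\le b(y)$ and $h$ is continuous.
The statements on the growth of $h$ follow from \eqref{eq:b} and Step 4. Finally, divide
\[
P_x(T_0>t+s)=P^0_x[P_{X_t}(T_0>s)],\qquad r(t_*+s)=\vn[P_{X_{t_*}}(T_0>s)]
\]
by $r(s)$ and let $s\to\infty$. Dominated convergence applies by \eqref{eq:dom},
\eqref{eq:b} and \eqref{eq:tstar}. We obtain $P^0_x[h(X_t)]=h(x)$ and
$\vn[h(X_{t_*})]=1$, and the first identity shows that $\vn[h(X_t)]$ does not depend on $t$.
\end{proof}

\subsection{Convergence of the meander}

By \eqref{eq:harm} there are probability measures on the path space
(see \cite{Y} for the extension to $\cF_\infty$) such that
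\[
P^h_x|_{\cF_t}=\frac{h(X_t)}{h(x)}\cdot P^0_x|_{\cF_t}\quad\text{if }h(x)>0,
\qquad P^h_0|_{\cF_t}=h(X_t)\cdot\vn|_{\cF_t}.
\]
If $h(x)=0$, we read $h(x)P^h_x$ as the zero measure. The next result answers the
question in \cite{Tak}.

\begin{Cor}\label{cor:meander}
As $t\to\infty$, we have $\vn(\,\cdot\mid R>t)\to P^h_0$ along $(\cF_s)$. If $h(x)>0$,
we also have $P_x(\,\cdot\mid T_0>t)\to P^h_x$ along $(\cF_s)$.
\end{Cor}

\begin{proof}
On $\cF_s$, the density of $\vn(\,\cdot\mid R>t)$ with respect to $\vn$ is
$P_{X_s}(T_0>t-s)/r(t)$. It converges to the probability density $h(X_s)$,
and Scheff\'e's lemma applies. The proof for $P_x$ is the same.
\end{proof}

\subsection{A space-time Liouville theorem}

\begin{Thm}\label{thm:liouville}
Let $k(s,x)$ be a Borel function on $\bR^2$ which is non-decreasing in $s$ and satisfies
\[
0\le k(s,x)\le h(x),\qquad k(s,x)=P^0_x[k(s+t,X_t)]\quad(t>0).
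\]
Then $k(s,x)=c\,h(x)+ax$, where $c=\vn[k(s+t,X_t)]\in[0,1]$ and $a$ are constants.
If $\sigma^2=\infty$, then $a=0$.
\end{Thm}

\begin{proof}
We first remove the dependence on time. The quantity $c(s)=\vn[k(s+t,X_t)]\in[0,1]$ does
not depend on $t>0$ and is non-decreasing in $s$. By \eqref{eq:entr}, for every $q>0$,
\[
c(s)=q\int\d y\int\e^{-qt}k(s+t,y)\,\mu_y(\d t).
\]
Put $\lambda_K=P_0(\tau_1\in\cdot\,;\ \sup_{t\le\tau_1}|X_t|\le K)$. The strong Markov
property at $\tau_1$ gives $\mu_y\ge\lambda_K*\mu_y$ for $|y|>K$. Hence
\[
c(s)\ge\int\e^{-qu}\Big\{c(s+u)-q\int_{-K}^Kh(y)\,\d y\Big\}\lambda_K(\d u).
\]
Letting $q\to0$ and then $K\to\infty$, we get $c(s)\ge P_0[c(s+\tau_1)]$.
Since $\tau_1$ is unbounded and $c(\cdot)$ is non-decreasing, $c(\cdot)$ is a constant $c$.

The two limits $k_\pm(x)=k(\pm\infty,x)$ are invariant for the killed process, and
$\vn[k_\pm(X_t)]=c$ for all $t$. Since $k_-\le k_+$, they agree almost everywhere by
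\eqref{eq:entr}. Since the resolvent is absolutely continuous, they agree everywhere.
Thus $k(s,x)=k(x)$.

By \eqref{eq:LED},
\begin{equation}\label{eq:tanaka}
P_x[k(X_t)]=k(x)+cP_x[L_t],\qquad P_x[h(X_t)]=h(x)+P_x[L_t].
\end{equation}
So $D=k-ch$ satisfies $P_x[D(X_t)]=D(x)$. For $z\ne0$, the strong Markov property gives
$k(x)=P^0_x[k(X_t)]\ge k(z)P_x(T_z\le t,\ T_z<T_0)$. Letting $t\to\infty$ and using
$k\le b$ and \eqref{eq:green}, we obtain
\[
k(z)-k(x)\le b(z)P_x(T_0<T_z)=h(x-z)+h(z)-h(x)\le b(x-z).
\]
The resulting bound is trivial for $z=0$. So $D$ is continuous, and for each $y$ the
invariant function $D(\cdot+y)-D$ is bounded. A bounded martingale converges, while $X$
visits every point at arbitrarily large times; hence this function is constant.
As $D(0)=0$, the function $D$ is additive, and so $D(x)=ax$. Finally $|ax|\le h(x)$,
which forces $a=0$ when $\sigma^2=\infty$.
\end{proof}

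\section{Penalisation by a function of the local time}\label{sec:LT}

\subsection{The universal measure}

The measure \eqref{eq:sP} is now defined. It satisfies
\begin{equation}\label{eq:massL}
\sP_x[f(L_\infty)]=h(x)f(0)+\int_0^\infty f(l)\,\d l,
\end{equation}
and is therefore $\sigma$-finite. Let $\theta_t$ be the shift. For $\cF_t$-measurable
$Z_t\ge0$ and for $F\ge0$,
\begin{equation}\label{eq:markov}
\sP_x[Z_t\,F\circ\theta_t]=P_x[Z_t\,\sP_{X_t}[F]].
\end{equation}
Indeed, by \eqref{eq:LED} the first term of \eqref{eq:sP} and the part $u<t$ of the integral
together contribute $P_x[Z_th(X_t)P^h_{X_t}[F]]$. By the Markov property of $P_x$, the
part $u>t$ contributes the remaining term of $\sP_{X_t}[F]$.
This is the computation of \cite[Theorem 7.1]{YYY}.

\subsection{Result and proof}

\begin{Thm}\label{thm:LT}
Assume {\rm(H)}. For every integrable Borel function $f:[0,\infty)\to[0,\infty)$ and every
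$x\in\bR$,
\[
\frac{f(L_t)\cdot P_x}{\vn(R>t)}\ \stackrel{t\to\infty}{\longrightarrow}\
f(L_\infty)\cdot\sP_x\qquad\text{along $(\cF_s)$.}
\]
On $\cF_s$, the limit has the density $h(X_s)f(L_s)+\int_{L_s}^\infty f(l)\,\d l$ with
respect to $P_x$. Consequently \eqref{eq:Q1} holds for $\Gamma_t=f(L_t)$ whenever
\eqref{eq:massL} is positive.
\end{Thm}

\begin{proof}
The formula for the density follows from \eqref{eq:massL} and \eqref{eq:markov}.
By Lemma \ref{lem:digits} and Theorem \ref{thm:dens}, we may apply Lemma \ref{lem:conv} to
\eqref{eq:rhox}. Thus $\rho_t(x,l)/r(t)\to1$ for all $x$ and $l$, and this ratio is
bounded by $C$. By \eqref{eq:lawL}, Theorem \ref{thm:ratio} and dominated convergence,
\[
P_x[f(L_t)]/r(t)\to\sP_x[f(L_\infty)].
\]
Applying this to the starting point $X_s$ and the function $f(L_s+\cdot)$, we get
\[
\frac{P_x[f(L_t)\mid\cF_s]}{r(t)}\to h(X_s)f(L_s)+\int_{L_s}^\infty f(l)\,\d l.
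\]
The expectations converge too, so the convergence holds in $L^1(P_x)$ by Scheff\'e's lemma.
\end{proof}

\begin{Rem}
If $f$ is not integrable, Fatou's lemma gives $P_x[f(L_t)]/r(t)\to\infty$.
For $f=1_{[0,l]}$ we obtain $P_0(L_t\le l)\sim l\,r(t)$. For diffusions, Salminen and
Vallois \cite{SV} derive this relation from the assumption that $\nu$ is subexponential.
For L\'evy processes it is thus automatic.
\end{Rem}

\section{Feynman--Kac penalisations}\label{sec:FK}

\subsection{Results}

Let $V\ne0$ be a locally finite non-negative measure on $\bR$, and write
$\cE_t=\cE^V_t=\e^{-A_t}$. Put
\[
\varphi_V(x)=\sP_x[\cE_\infty],\qquad p_V=P^h_0[\cE_\infty],\qquad m(t)=\vn[\cE_t;R>t].
\]
We call $X$ {\em balanced} if $\liminf_{|y|\to\infty}h(y)/b(y)>0$. Symmetric processes are
balanced. By Theorem \ref{thm:ratio}, so are processes of finite variance.

\begin{Thm}\label{thm:FK}
Assume {\rm(H)}, and let $x\in\bR$.\\
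{\rm(i)} If $p_V=0$, then $\varphi_V(x)=0$ and $P_x[\cE_t]=o(r(t))$.\\
{\rm(ii)} If $p_V>0$, then $0<\varphi_V(x)<\infty$ and, with $r_V(t)=m(t)/p_V$,
\[
\frac{\cE_t\cdot P_x}{r_V(t)}\ \stackrel{t\to\infty}{\longrightarrow}\
\cE_\infty\cdot\sP_x\qquad\text{along $(\cF_s)$.}
\]
On $\cF_s$, the limit has the density $\varphi_V(X_s)\cE_s$ with respect to $P_x$.
Consequently \eqref{eq:Q1} holds for $\Gamma=\cE^V$. Moreover,
\[
0<\liminf_{t\to\infty}\frac{r_V(t)}{r(t)}\le\limsup_{t\to\infty}\frac{r_V(t)}{r(t)}\le1.
\]
{\rm(iii)} In case {\rm(ii)}, $r_V(t)\sim r(t)$ if $X$ is balanced or if $\int b\,\d V<\infty$.
\end{Thm}

\begin{Thm}\label{thm:test}
Assume {\rm(H)}.\\
{\rm(i)} If $\int h\,\d V<\infty$, then $p_V>0$.\\
{\rm(ii)} If $X$ is balanced and $\sigma^2=\infty$, then $p_V>0$ if and only if
$\int h\,\d V<\infty$, or equivalently $\int b\,\d V<\infty$.\\
{\rm(iii)} If $\sigma^2<\infty$, then $p_V>0$ if and only if at least one of
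$\int_0^\infty y\,V(\d y)$ and $\int_{-\infty}^0|y|\,V(\d y)$ is finite.
\end{Thm}

\subsection{Non-degeneracy}

Put $\varphi^1(x)=h(x)P^h_x[\cE_\infty]$ and $U(\d u)=P_0[\cE_u\,\d L_u]$.
By \eqref{eq:sP} and the Markov property,
\begin{gather}
\varphi_V(x)=\varphi^1(x)+p_V\,|U|\,P_x[\cE_{T_0}],\label{eq:phi}\\
p_V=\vn[\cE_t\varphi^1(X_t)],\qquad\varphi^1(x)=P^0_x[\cE_t\varphi^1(X_t)].\label{eq:phi1}
\end{gather}
If $p_V=0$, then \eqref{eq:phi1} and \eqref{eq:entr} show that $\varphi^1$ vanishes almost
everywhere. It then vanishes everywhere, as the resolvent is absolutely continuous.
Together with Lemma \ref{lem:U} and \eqref{eq:markov}, this proves the assertions of
Theorem \ref{thm:FK} about $\varphi_V$ and about the density of $\cE_\infty\cdot\sP_x$.

The function $k(x)=h(x)P^h_x(A_\infty<\infty)$ is invariant for the killed process.
By Theorem \ref{thm:liouville},
\begin{equation}\label{eq:k}
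k(x)=c_0h(x)+ax,\qquad c_0=P^h_0(A_\infty<\infty).
\end{equation}
Clearly $p_V>0$ if and only if $c_0>0$. If $\sigma^2=\infty$, then $a=0$, and so
$P^h_0(A_\infty<\infty\mid\cF_t)=c_0$ for all $t>0$. Letting $t\to\infty$, we find that
\begin{equation}\label{eq:01}
c_0\in\{0,1\}\qquad\text{if }\sigma^2=\infty.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:test}]
By \eqref{eq:entr} and \eqref{eq:green}, for $h(x)>0$,
\begin{equation}\label{eq:hgreen}
P^h_0[L^y_\infty]=h(y),\qquad
P^h_x[L^y_\infty]=\frac{h(y)}{h(x)}\{h(x)+h(-y)-h(x-y)\}\le\frac{b(x)}{h(x)}h(y).
\end{equation}
Thus $P^h_0[A_\infty]=\int h\,\d V$, which proves (i).

For necessity in (ii) and (iii) we argue as in Jeulin's lemma \cite{Jeu}. Suppose that
$X$ is balanced and $p_V>0$. By the strong Markov property and \eqref{eq:hgreen},
\[
P^h_0[L^y_\infty;A_\infty<\infty]=k(y),\qquad P^h_0[(L^y_\infty)^2]=2h(y)b(y)\le2b(y)^2.
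\]
The Cauchy--Schwarz inequality gives
\[
P^h_0[L^y_\infty;A_\infty\le K]\ge k(y)-\sqrt2\,b(y)\,P^h_0(K<A_\infty<\infty)^{1/2}.
\]
By \eqref{eq:k} there is $\eps>0$ such that $k(y)\ge\eps b(y)$ on
$I=\{y:ay\ge0,\ |y|\ge1/\eps\}$. For large $K$ we therefore have
\[
K\ge P^h_0[A_\infty;A_\infty\le K]\ge\frac\eps2\int_Ib\,\d V.
\]
The set $I$ always contains a half-line, and its complement is bounded if $\sigma^2=\infty$.
This proves necessity.

For sufficiency in (iii), suppose for instance that $\int_0^\infty y\,V(\d y)<\infty$, and let
$x>0$. Since $X$ is centred, $P^0_y[X_t]=y$. So $X_t/(\sigma^2h(X_t))$ is a
$P^h_x$-martingale with values in $[-1,1]$ and a positive mean (compare \cite{Tak}).
By optional stopping, $X$ stays positive forever with positive $P^h_x$-probability.
On this event $A_\infty=\int_0^\infty L^y_\infty V(\d y)$, which is finite almost surely by
\eqref{eq:hgreen}. Hence $\varphi^1(x)>0$, and so $p_V>0$.
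\end{proof}

\subsection{The weighted meander}

Put $v(t,x)=P_x[\cE_t;T_0>t]$. In \cite{YYY}, scaling is used to prove that
$v(t,x)/r(t)\to\varphi^1(x)$. This is false in general, and the next two propositions
replace it.

\begin{Prop}\label{prop:sub}
Every sequence tending to infinity has a subsequence $(t_n)$ such that, for some $c\in[0,1]$,
\begin{equation}\label{eq:sub}
\frac{v(t_n-s,x)}{r(t_n)}\to c\,\varphi^1(x)\qquad\text{for all }s,x\in\bR.
\end{equation}
If $\sigma^2<\infty$, one may take $c=1$.
\end{Prop}

\begin{proof}
{\em The case $\sigma^2=\infty$.} For $x,z\ne0$ put $\pi(x,z)=P_x[\cE_{T_z};T_z<T_0]$. Then
\[
v(t,x)\ge P_x[\cE_{T_z+t};T_0>T_z+t]=\pi(x,z)\,v(t,z).
\]
For every $\eps>0$,
\[
1-\pi(x,z)\le P_0(T_{z-x}>\eps)+P_0\Big(\sup_{t\le\eps}|X_t|\ge|x|\Big)
+V([-2|x|,2|x|])\,P_0[L_\eps].
\]
So $\pi(x,z)\to1$ when $x$ and $z$ tend to the same non-zero point. With \eqref{eq:dom},
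this shows that the functions $v(t,\cdot)/r(t)$ are equicontinuous on $\bR\setminus\{0\}$.
They vanish at $0$.

The left side of \eqref{eq:sub} is non-decreasing in $s$. Apply Helly's theorem for each
rational $x$, take a diagonal subsequence, and use equicontinuity. We obtain convergence at
every $(s,x)$ to a Borel function $w(s,x)$, non-decreasing in $s$.
By Theorem \ref{thm:ratio}, $0\le w(s,x)\le h(x)$. By the Markov property and dominated
convergence, using \eqref{eq:dom} and \eqref{eq:b},
\[
w(s,x)=P^0_x[\cE_t\,w(s+t,X_t)].
\]
Hence $P^0_x[w(s+t,X_t)]$ increases with $t$. Its limit $k(s,x)\ge w(s,x)$ satisfies the
assumptions of Theorem \ref{thm:liouville}, so it equals $c\,h(x)$ for some $c\in[0,1]$.
Therefore
\[
0\le P^0_x\big[\cE_t\{ch(X_t)-w(s+t,X_t)\}\big]\le ch(x)-P^0_x[w(s+t,X_t)]\to0
\]
as $t\to\infty$. This gives $w(s,x)=c\lim_tP^0_x[\cE_th(X_t)]=c\,\varphi^1(x)$.

{\em The case $\sigma^2<\infty$.} Let $x\ne0$. By Corollary \ref{cor:meander},
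$P_x[\cE_u;T_0>t]/r(t)\to h(x)P^h_x[\cE_u]$, and this limit decreases to $\varphi^1(x)$ as
$u\to\infty$. Here $b\le C'(1+h)$ for a constant $C'$. Let $u<t$ and $\delta>0$.
The Markov property at time $t$ and \eqref{eq:dom} give
\begin{align*}
P_x[\cE_u-\cE_t;T_0>t]\le{}&P_x(t<T_0\le(1+\delta)t)\\
&+22\,C'r(\delta t)\big\{P_x(T_0>t)+h(x)P^h_x[\cE_u-\cE_\infty]\big\}.
\end{align*}
By \eqref{eq:sqrt}, the right side divided by $r(t)$ tends to
\[
h(x)\big\{1-(1+\delta)^{-1/2}+22\,C'\delta^{-1/2}P^h_x[\cE_u-\cE_\infty]\big\}.
\]
Letting $u\to\infty$ and then $\delta\to0$, we obtain $v(t,x)/r(t)\to\varphi^1(x)$.
\end{proof}

\begin{Prop}\label{prop:lower}
If $\sigma^2=\infty$ and $p_V>0$, then $\inf_{t>0}m(t)/r(t)>0$.
\end{Prop}

\begin{proof}
Fix $q>0$, and let $Y,Y'$ be independent variables with density $qu_q$. Put
$\Delta(y,z)=h(y)+h(z)-h(y+z)\ge0$. By \eqref{eq:tanaka}, $E[h(y+Y)]=h(y)+u_q(-y)$. Hence
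\[
E[h(Y)]=u_q(0),\qquad E[\Delta(y,Y)]=u_q(0)-u_q(-y)\le u_q(0).
\]
By \eqref{eq:Phi'} and Theorem \ref{thm:life}(i),
\[
E[\Delta(Y',Y)]=u_q(0)\Big\{1-\frac{q\Phi'(q)}{\Phi(q)}\Big\}\ge\frac{u_q(0)}2.
\]
Let $G=\{y:h(y)\le8u_q(0)\}$, so that $P(Y\notin G)\le1/8$. Each of the events
$\{Y\notin G\}$ and $\{Y'\notin G\}$ contributes at most $u_q(0)/8$ to $E[\Delta(Y',Y)]$.
Elsewhere we use $\Delta(y,z)\le h(y)+h(z)$. It follows that $E[h(Y);Y\in G]\ge u_q(0)/8$.
By \eqref{eq:entr} this means that
\[
q\int_0^\infty\e^{-qs}P^h_0(X_s\in G)\,\d s\ge\frac18.
\]
By \eqref{eq:01} there is $\eps>0$, independent of $q$, with
$P^h_0(\cE_\infty\ge\eps)\ge15/16$. Since $m(s)\ge P^h_0[\cE_s/h(X_s)]$, we obtain
\[
q\int_0^\infty\e^{-qs}m(s)\,\d s\ge\frac\eps{128}\Phi(q).
\]
As $m$ is non-increasing and $m\le r$, the left side is at most $qW(t)+m(t)$ for every $t$.
Take $q=\delta/t$ with $\delta<1$. By Theorem \ref{thm:life}(i) and \eqref{eq:rPhi},
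$\Phi(q)\ge\sqrt\delta\,\Phi(1/t)\ge\sqrt\delta\,r(t)/2$. Hence
\[
m(t)\ge\Big(\frac{\eps\sqrt\delta}{256}-22\,\delta\Big)r(t),
\]
and the coefficient is positive for small $\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:FK}}

\begin{proof}[Proof of {\rm(i)} and {\rm(ii)}]
Let $(t_n)$ and $c$ be as in Proposition \ref{prop:sub}. We have
$m(t)=\vn[\cE_{t_*}v(t-t_*,X_{t_*})]$ for $t>t_*$. By \eqref{eq:dom}, \eqref{eq:tstar} and
\eqref{eq:phi1},
\begin{equation}\label{eq:mlim}
m(t_n-s)/r(t_n)\to c\,p_V\qquad\text{for every }s.
\end{equation}
By \eqref{eq:LED}, $P_0[\cE_t]=\int_{[0,t)}m(t-u)\,U(\d u)$. Since $m\le r$,
Lemma \ref{lem:U} shows that $P_0[\cE_t]=O(r(t))$, and allows us to pass to the limit under
the integral:
\[
P_0[\cE_{t_n-s}]/r(t_n)\to c\,p_V|U|.
\]
Next,
\[
P_x[\cE_t]=v(t,x)+\int_{[0,t]}P_0[\cE_{t-u}]\,P_x[\cE_{T_0};T_0\in\d u],
\]
and the last measure is admissible. By Lemma \ref{lem:conv} and \eqref{eq:phi},
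$P_x[\cE_{t_n-s}]/r(t_n)\to c\,\varphi_V(x)$ for all $s$ and $x$. Thus
\begin{equation}\label{eq:L1}
\frac{P_x[\cE_{t_n}\mid\cF_s]}{r(t_n)}\to c\,\cE_s\varphi_V(X_s).
\end{equation}
By \eqref{eq:markov} the expectations converge as well, so \eqref{eq:L1} holds in $L^1(P_x)$.

Every sequence tending to infinity has such a subsequence. If $p_V=0$, this proves (i).
If $p_V>0$, then $r_V(t_n)/r(t_n)\to c$ by \eqref{eq:mlim}, and $0<c\le1$ by
Propositions \ref{prop:sub} and \ref{prop:lower}. Dividing \eqref{eq:L1} by this ratio, we
obtain a limit which does not depend on the subsequence. This proves (ii).
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
If $\sigma^2<\infty$, then $c=1$ in \eqref{eq:mlim}. By Theorem \ref{thm:test}(ii), it
remains to treat the case $\int b\,\d V<\infty$. For $u<t$, formula \eqref{eq:entr} gives
\[
\vn[\cE_u-\cE_t;R>t]\le\vn[A_t-A_u;R>t]
=\int_{y\ne0}V(\d y)\int_{(u,t]}P_y(T_0>t-s)\,\mu_y(\d s).
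\]
The inner integral is at most $P_0(S_y>t)\le22\,b(y)r(t)$. Divided by $r(t)$, it tends to
$h(y)\mu_y((u,\infty))$ by Lemma \ref{lem:conv}. With Corollary \ref{cor:meander} we get
\[
\liminf_{t\to\infty}\frac{m(t)}{r(t)}\ge P^h_0[\cE_u]-\int h(y)\,\mu_y((u,\infty))\,V(\d y).
\]
The right side tends to $p_V$ as $u\to\infty$.
\end{proof}

\begin{Rem}\label{rem:shift}
Apply Theorem \ref{thm:FK} with the starting point $x$ and $V=\delta_0$, and again with the
starting point $0$ and $V=\delta_{-x}$. It follows that $\sP_x$ and the image of $\sP_0$
under $X\mapsto x+X$ agree after multiplication by $\e^{-L_\infty}$. Under both measures
$L_\infty<\infty$ almost everywhere, by \eqref{eq:hgreen}. So they are equal. This is how
$\sP_x$ is defined in \cite{YYY}.
\end{Rem}

\subsection{Two counterexamples}

The first example shows that $r_V$ cannot be replaced by a constant multiple of $r$ in
Theorem \ref{thm:FK}(ii), even when $\int h\,\d V=0$.

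\begin{Ex}\label{ex:SN}
Let $X$ satisfy (H) and have no positive jumps, with $\sigma^2=\infty$. Let $\beta$ be the
inverse of its Laplace exponent. Then $\hat\mu_y(q)=\e^{-\beta(q)y}$ for $y>0$, and
$u_q(0)=\beta'(q)$. So $h$ is linear on $(-\infty,0]$, and it vanishes there because
$h(y)=o(|y|)$. Take $V(\d y)=1_{\{y<0\}}\d y$. Then $p_V=1$ and $r_V=m$.

An excursion which has become negative stays negative, so that
$m(t)=\vn(X_t>0)+\vn[\cE_t;X_t<0]$. By \eqref{eq:entr} the first term has Laplace transform
$1/\beta(q)$. The second is integrable, with integral
$\vn[1-\cE_R]=-\log P_0[\cE_{\tau_1}]$. Hence
\[
\frac{\int_0^\infty\e^{-qt}r_V(t)\,\d t}{\int_0^\infty\e^{-qt}r(t)\,\d t}
=\frac{q\beta'(q)}{\beta(q)}+o(1)\qquad\text{as }q\to0.
\]
For the spectrally negative stable process of index $\alpha\in(1,2)$, the Tauberian theorem
gives $r_V(t)\sim r(t)/\alpha$. If $\beta$ is not regularly varying at $0$, then
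$q\beta'(q)/\beta(q)$ has no limit, and neither has $r_V(t)/r(t)$.
\end{Ex}

The second example shows that without the assumption $p_V>0$ the normalised measures need
not converge at all.

\begin{Ex}\label{ex:BM}
Let $X$ be standard Brownian motion and $V=\delta_0+1_D(y)\,\d y$, where
$D\cap[-1,1]=\emptyset$. Put $\Lambda=\{T_1<T_{-1}\wedge1\}$ and
$\kappa=P_0[\e^{-L_{T_1}};\Lambda]>0$. If $p_V>0$, Theorem \ref{thm:FK} and optional
stopping give
\[
Q_t(D):=\frac{P_0[\cE_t;\Lambda]}{P_0[\cE_t]}\to\kappa\,\frac{\varphi_V(1)}{\varphi_V(0)}.
\]
Suppose that $D$ contains a left half-line and is bounded above. Then $p_V>0$ by
Theorem \ref{thm:test}. Since $\varphi_V(X_t)\cE_t$ is a martingale,
$\varphi_V''=2\varphi_VV$. By \eqref{eq:phi}, the convex function $\varphi_V$ is bounded on
$(-\infty,0]$, so it is non-decreasing. Hence $\varphi_V(-1)\le\varphi_V(0)$ and
$\varphi_V(1)\ge3\varphi_V(0)$. Thus $\lim Q_t(D)\ge3\kappa$. By reflection,
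$\lim Q_t(D)\le\kappa$ if $D$ contains a right half-line and is bounded below.

For fixed $t$, the value $Q_t(D)$ changes arbitrarily little when $D$ is modified outside a
large enough interval. Switching between the two types of set outside successively larger
intervals, we obtain a set $D$ with $\limsup Q_t(D)\ge3\kappa$ and $\liminf Q_t(D)\le\kappa$.
\end{Ex}

\end{document}
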